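\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bul}{\smallskip\noindent$\bullet$\,\,\ }
\newcommand{\stp}[1]{\smallskip\noindent{\bf #1.}\,\,}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Three-dimensional inverse backscattering problem:
spherical symmetry and angularly entire potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\in L_\infty(\R^3)$ have compact support. The {\it forward}
problem is to find $u=u_q(x,k,\omega)$ such that
$$
-\Delta u+qu=k^2u\ \text{ in }\R^3,\qquad
u-e^{ik\omega\cdot x}\ \text{ is outgoing}.
$$
Up to a constant factor, the backscattering amplitude is
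$$
A_q(k,\omega):=\int q(x)\,e^{ik\omega\cdot x}\,u_q(x,k,\omega)\,dx,
\qquad k>0,\ \ \omega\in S^2 .
$$
The {\it inverse problem} is to determine $q$ from $A_q$. We prove
that every radial potential is determined among all bounded
compactly supported potentials. So is every potential whose
spherical harmonic coefficients decay faster than any geometric
progression. No smallness, smoothness or sign condition is imposed.
We also prove that a real potential is spherically symmetric about
some point if and only if $|A_q(k,\omega)|$ does not depend on
$\omega$. The approach resembles an idea of Belishev and Vakulenko:
to make up for a lack of controllability by growing controls.
\end{abstract}

\section{Introduction}

\subsubsection*{About the paper}

Whether backscattering data determine a compactly supported
potential is a long-standing question \cite{RU}. This paper settles
two parts of it. Can a spherically symmetric scatterer have the same
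echo as a different, arbitrary, scatterer? Must a scatterer whose
echo is equally strong in all directions be spherically symmetric?
The answers are no and yes. The first answer extends to an explicit
dense class of potentials with no symmetry. For two completely
arbitrary potentials the uniqueness question is not resolved here.

\subsubsection*{Setups and results}

\bul Put $B_r:=\{x\in\R^3\mid |x|<r\}$. A {\it potential} is a
complex valued $q\in L_\infty(\R^3)$ with compact support. Its
{\it radius} $\rad q$ is the least $\rho\geqslant0$ such that $q=0$
a.e.\ for $|x|>\rho$. Expand
$$
q(r\theta)=\sum_{j\geqslant0}\sum_{|m|\leqslant j}
q_{jm}(r)\,Y_j^m(\theta)
$$
in orthonormal spherical harmonics. We call $q$ {\it angularly
entire for $|x|>\rho_0$} if for every $\Lambda>1$ there is a
$C_\Lambda$ such that
\begin{equation}\label{entire}
\|q_{jm}\|_{L_\infty(\rho_0,\infty)}\leqslant C_\Lambda\Lambda^{-j}
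\qquad\text{for all }j,m.
\end{equation}
For $\rho_0=0$ we just say {\it angularly entire}. Examples are all
radial potentials, all potentials with finitely many harmonics, and
the products $\chi(|x|)F(x)$, where $\chi$ is bounded with compact
support and $F$ is entire in $\C^3$. Such potentials are dense in
$L_2(B_r)$ for every $r$. No regularity in the radial variable is
required.

The function $A_q$ extends meromorphically to $k\in\C$ and
holomorphically to $\omega$ in the complex sphere
$Q:=\{\omega\in\C^3\mid\omega\cdot\omega=1\}$; see
Section~\ref{SecF}. The extension is determined by the values for
$k$ in any interval and $\omega$ in any nonempty open subset of
$S^2$. Thus $A_{q_1}=A_{q_2}$ may be understood as equality on such
a set.

\begin{Theorem}\label{T1}
Let $q_1,q_2$ be potentials with $A_{q_1}=A_{q_2}$. If $q_1$ is
angularly entire for $|x|>\rho_0$, then $q_1=q_2$ a.e.\ for
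$|x|>\rho_0$. In particular, every angularly entire potential, and
so every radial potential, is determined by its backscattering
amplitude among all potentials.
\end{Theorem}

\begin{Theorem}\label{T2}
{\rm(a)} A potential $q$ is radial if and only if $A_q(k,\omega)$
does not depend on $\omega$.

{\rm(b)} A real potential $q$ is a function of $|x-x_0|$ for some
$x_0\in\R^3$ if and only if, for all $k$ in some interval,
$|A_q(k,\omega)|$ does not depend on $\omega\in S^2$.
\end{Theorem}

\bul Both theorems come from one asymptotic formula. For
$\tau\geqslant1$ put
$$
\Omega_\tau:=\{\zeta=\xi-i\tau\nu\mid
\xi\in\R^3,\ \nu\in S^2,\ |\xi\cdot\nu|\geqslant\tau^{-1/2}\},
\qquad
\|F\|_\tau^2:=\int_{\Omega_\tau}|F|^2\,d\xi\,d\nu .
$$
Every $\zeta\in\Omega_\tau$ has a unique representation
$\zeta=k\omega$ with $\im k>0$ and $\omega\in Q$. So $A_q$ becomes a
function on $\Omega_\tau$. Denote
$$
\hat f(\zeta):=\int f(x)\,e^{2i\zeta\cdot x}\,dx .
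$$

\begin{Theorem}\label{T3}
Let $q_1,q_2$ be potentials and $p:=q_2-q_1$. Suppose that $q_1$ is
angularly entire for $|x|>\rho_0$ and that $\rad p>\rho_0$. Then, as
$\tau\to\infty$,
\begin{equation}\label{main}
\|A_{q_2}-A_{q_1}-\hat p\,\|_\tau=o\big(\|\hat p\,\|_\tau\big),
\qquad
\frac{\log\|A_{q_2}-A_{q_1}\|_\tau}{2\tau}\to\rad p .
\end{equation}
\end{Theorem}

\subsubsection*{Comments}

\bul Local uniqueness near small or generic potentials, and
uniqueness for generic pairs, go back to \cite{ER,St92}; see also
\cite{MU}. Ordered pairs $q_1\geqslant q_2$ are treated in
\cite{St90}. For the recovery of singularities see \cite{GU,RV,BM},
and for results on the support see \cite{St90,HZZZ}. Full uniqueness
was claimed in \cite{Ramm10}, but a gap in that argument is pointed
out in \cite{RU}.

The closest result is due to Rakesh and Uhlmann \cite{RU}. They
prove uniqueness for smooth potentials whose {\it difference} has
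angular derivatives controlled by the difference itself on every
sphere. This separates two smooth radial potentials, or two with
finitely many harmonics. It does not separate such a potential from
an arbitrary one. In Theorem~\ref{T1} the hypothesis concerns only
$q_1$, and nothing is assumed about the difference. Neither theorem
contains the other.

Theorem~\ref{T2} belongs with Karp's theorem, which infers the
symmetry of a scatterer from that of its {\it full} scattering
amplitude \cite{CKi,Ramm91}. Here only the backscattering is used,
over an interval of frequencies, and in (b) its phase is not needed.

\bul A related work is the paper \cite{BV} by Belishev and
Vakulenko on the boundary control method. They recover $q$ outside a
ball from the delayed part of the full response operator. Square
integrable controls do not generate all states outside the ball.
The missing states are supplied by polynomially growing controls,
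whose response is known because $q$ has compact support. An
amplitude integral then extracts a leading term independent of $q$.

Backscattering gives only the diagonal of the response kernel, so
their model space is not available. Our argument also has growing controls and
an ordering by balls. The polynomial waves $(\zeta\cdot x-kt)^n$,
$\zeta\cdot\zeta=k^2$, can be summed into
$e^{i(\zeta\cdot x-kt)}$, and for these {\it exponential controls}
the diagonal response is known by analytic continuation. One may compare
controllability with Lemma~\ref{Lplanch}, and the
amplitude integral with (\ref{main}). Complex incident directions are
of course classical \cite{F,SU}. However, we must use them with the
outgoing Green function rather than Faddeev's.

\bul The difficulty lies in the part of $q_1$ outside the support of
$p$. There the control is exponentially larger than anywhere on that
support, and what it scatters inwards could hide $p$ completely. We
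show that under (\ref{entire}) this does not happen. The case
$q_1=0$, raised in \cite{RU}, is covered by Theorem~\ref{T1}, but it
does not meet this difficulty.

\section{Forward problem}\label{SecF}

\subsubsection*{Spaces and operators}

\bul Fix $a\geqslant1$ such that the potentials under consideration
are supported in $B_a$, and fix $\delta\in(0,a/2)$. The norms of
$L_2(B_a)$ and $L_2(S^2)$ are $\|\cdot\|$ and $\|\cdot\|_S$, and
$\langle f,g\rangle:=\int fg\,dx$ is the {\it bilinear} pairing.
Constants may depend only on $a$, $\delta$ and the potentials. The
sign $\asymp$ means two-sided bounds with such constants.

Let $G_k$ be the operator in $L_2(B_a)$ with kernel $G_k(x-y)$,
where $G_k(z)=e^{ik|z|}/(4\pi|z|)$. It is compact and entire in $k$,
and
\begin{equation}\label{res}
\|G_k\|\leqslant C|k|^{-1},\qquad\im k\geqslant0
\end{equation}
\cite[Theorem 3.1]{DZ}. Hence $R_q:=(I+G_kq)^{-1}G_k$ is meromorphic
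in $\C$, satisfies $R_q=G_k-G_kqR_q$, and obeys (\ref{res}) for
large $|k|$. For $\zeta=k\omega$ put
$$
e_\zeta(x):=e^{i\zeta\cdot x},\qquad
u_q:=(I+G_kq)^{-1}e_\zeta,\qquad A_q:=\langle qe_\zeta,u_q\rangle .
$$
This gives the extension of $A_q$ mentioned above. Its poles lie in
a discrete set of $k$ independent of $\omega$. For other $k$, the
formula defines an entire function of exponential type of
$\omega\in\C^3$.

Let $q=q_0+p$ and $u:=u_{q_0}$. Substitute $e_\zeta=u+G_kq_0u$ in
$A_q$ and $e_\zeta=u_q+G_kqu_q$ in $A_{q_0}$. Since $G_k$ is
symmetric, $A_q-A_{q_0}=\langle pu,u_q\rangle$. Also,
$u_q=u-R_qpu$. Therefore
\begin{equation}\label{ident}
A_q-A_{q_0}=\langle pu,u\rangle-\langle pu,R_q\,pu\rangle .
\end{equation}

\bul For $\zeta\in\Omega_\tau$ we have
$|e_\zeta(x)|=e^{\tau\nu\cdot x}$ and
$k^2=|\xi|^2-\tau^2-2i\tau\,\xi\cdot\nu$. Thus
$|k|^2\geqslant2\tau^{1/2}$, so $|k|$ is large when $\tau$ is. For
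$\tau=1$ and fixed $\nu$, the function $k^2$ of $\xi\in\R^3$
vanishes only on a circle. Near the circle $|k|^2$ is comparable
with the distance to it. By scaling,
\begin{equation}\label{kint}
\int_{\R^3}|k|^{-10/3}d\xi=C\tau^{-1/3},\qquad
\int_{|\xi|\leqslant2\tau}|k|^{-2}d\xi=C\tau .
\end{equation}
Rotations $\zeta\mapsto g\zeta$ preserve $k$, $|\xi|$, the set
$\Omega_\tau$ and its measure. So in an integral of $|F|^2$ over an
invariant subset we may replace $F$ by its mean
$$
[F](\zeta):=\Big(\int_{SO(3)}|F(g\zeta)|^2\,dg\Big)^{1/2},
$$
where $dg$ is the Haar probability measure.

\subsubsection*{Unperturbed system}

\bul Define the weight
$$
W_\tau(r):=\pi^2\Big(\frac{\sinh4\tau r}{\tau r}\Big)^{1/2}
\asymp\frac{e^{2\tau r}}{(1+\tau r)^{1/2}} .
$$
Since $e^s(1+s)^{-1/2}$ increases,
\begin{equation}\label{Wmon}
W_\tau(r')\leqslant Ce^{-\tau(r-r')}W_\tau(r),\qquad
0\leqslant r'\leqslant r .
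\end{equation}
We write $fW_\tau$ for $f(x)W_\tau(|x|)$.

\begin{Lemma}\label{Lplanch}
For $f\in L_2(B_a)$ and $0<c\leqslant1$,
\begin{gather}
\label{pl1}
(1-2a\tau^{-1/2})\,\|fW_\tau\|^2\leqslant\|\hat f\|_\tau^2
\leqslant\|fW_\tau\|^2,\\
\label{pl2}
\|\hat f(c\,\cdot)\|_\tau\leqslant
c^{-3/2}\,\|f(x)\,W_\tau(c|x|)\| .
\end{gather}
\end{Lemma}
\begin{proof}
By Plancherel's theorem,
$\int_{\R^3}|\hat f(\xi-i\tau\nu)|^2d\xi
=\pi^3\|fe^{2\tau\nu\cdot x}\|^2$. The integral of the right-hand
side over $\nu$ is $\|fW_\tau\|^2$. This gives the upper bound in
(\ref{pl1}) and, after rescaling, (\ref{pl2}). On the slab
$|\xi\cdot\nu|<\tau^{-1/2}$, use Plancherel's theorem in the
variables orthogonal to $\nu$ and the Cauchy--Schwarz inequality
along $\nu$. The slab contributes at most
$4a\pi^2\tau^{-1/2}\|fe^{2\tau\nu\cdot x}\|^2$, which gives the
lower bound.
\end{proof}

\bul Let $\Pi_l$ be the projection onto the spherical harmonics of
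degree $l$. For a function $w(x)$ put
$w_l(r):=r\,\Pi_l\,w(r\,\cdot)\in L_2(S^2)$. Let
$\varphi_l(z):=zj_l(z)$ and $\psi_l(z):=zh_l^{(1)}(z)$ be the
Riccati--Bessel functions. By the addition theorem \cite{CK},
\begin{equation}\label{partial}
\begin{gathered}
(G_kw)_l(r)=\int_0^a\Gamma_l(r,s)\,w_l(s)\,ds,\\
\Gamma_l(r,s):=\frac ik\,\varphi_l(k\min\{r,s\})\,
\psi_l(k\max\{r,s\}).
\end{gathered}
\end{equation}
We need bounds uniform in $l$, in the spirit of Olver's weight and
modulus functions \cite{O}. With $\lambda:=l+\frac12$, put
$$
E_l(z):=|\varphi_l(z)|+|\varphi_{l+1}(z)|,\qquad
\mu_l(x):=\Big(\frac{x+\lambda}{|x-\lambda|+\lambda^{1/3}}\Big)^{1/4},
\quad x\geqslant0 .
$$
Note that $E_l(z)>0$ for $z\ne0$. Since $\mu_l^4\leqslant3$ unless
$x/2\leqslant\lambda\leqslant2x$, one checks directly that
\begin{equation}\label{mu}
\mu_{l+1}\asymp\mu_l,\qquad\mu_l(x)\leqslant C(1+x)^{1/6},\qquad
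\int_0^a\mu_l(|k|s)^2\,ds\leqslant C .
\end{equation}

\begin{Lemma}\label{Lbessel}
For $l\geqslant0$, $\im z\geqslant0$, $z\neq0$ and $0<t\leqslant1$,
\begin{gather}
\label{B1}
E_l(tz)\,|\psi_l(z)|\leqslant C\mu_l(t|z|)\,\mu_l(|z|),\\
\label{B2}
E_{l+1}(z)\asymp\frac{|z|}{|z|+l+1}\,E_l(z).
\end{gather}
\end{Lemma}
\begin{proof}
We use the following classical facts about $J=J_\lambda$ and
$Y=Y_\lambda$ for $\lambda\geqslant\frac12$ and $x>0$
\cite[Chapter 8, \S\S13.73--13.74, \S15.3]{W}.
\begin{itemize}
\item[(i)] $x(J^2+Y^2)$ increases with $\lambda$ and does not
increase with $x$. For $x>\lambda$ one has
$J^2+Y^2\leqslant\frac2\pi(x^2-\lambda^2)^{-1/2}$.
\item[(ii)] $J,\ J',\ -Y,\ Y'$ are positive on $(0,\lambda]$.
\item[(iii)] $J(\lambda)\asymp-Y(\lambda)\asymp\lambda^{-1/3}$ and
$J'(\lambda)\asymp\lambda^{-2/3}$.
\end{itemize}
Recall that $\psi_l=\sqrt{\pi x/2}\,(J+iY)$ and
$\varphi_l=\operatorname{Re}\psi_l$ for $x>0$.

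\stp1 Let $x\geqslant\lambda$. By (i) and (iii),
$|\psi_l(x)|^4\leqslant C\min\{\lambda^{2/3},\,x/(x-\lambda)\}$.
Hence $|\psi_l(x)|\leqslant C\mu_l(x)$.

Let $x\leqslant\lambda$. The function
$y:=xJ'/J=\lambda-\sum_n2x^2/(x_n^2-x^2)$, where the $x_n$ are the
positive zeros of $J$, is positive and decreasing. It solves
$xy'=\lambda^2-x^2-y^2$. So $y\geqslant(\lambda^2-x^2)^{1/2}$, and
$y\geqslant y(\lambda)\asymp\lambda^{2/3}$. The Wronskian identity
$JY'-J'Y=2/(\pi x)$ and (ii) give $J|Y|\leqslant2/(\pi y)$. By (ii)
and (iii), $J\leqslant C|Y|$. Consequently
$|\varphi_l\psi_l|(x)\leqslant Cx/y\leqslant C\mu_l(x)^2$.

As $|\varphi_l|\leqslant|\psi_l|$, it follows that
$|\varphi_l|\leqslant C\mu_l$ for all $x>0$. Now
$$
|\varphi_l(tx)\psi_l(x)|\leqslant C\mu_l(tx)\mu_l(x)
$$
is clear for $x\geqslant\lambda$. For $x\leqslant\lambda$ it follows
from $|\varphi_l(tx)\psi_l(x)|^2\leqslant
|\varphi_l\psi_l|(tx)\,|\varphi_l\psi_l|(x)$, which holds because
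$\varphi_l$ increases and $|\psi_l|$ does not. Since
$|\psi_l|\leqslant|\psi_{l+1}|$, we obtain (\ref{B1}) for $z>0$. Both
sides of (\ref{B1}) are even on the real axis.

\stp2 The rational function
$X(z):=\big((z+i\lambda^{1/3})^2-\lambda^2\big)/(z+i\lambda)^2$ is
bounded for $\im z\geqslant0$. It satisfies
$|X(z)|\geqslant C^{-1}\mu_l(|z|)^{-4}$ there, and
$|X(z)|\asymp\mu_l(|z|)^{-4}$ on the real axis. For
$l'\in\{l,l+1\}$, the function
$$
\big(\varphi_{l'}(tz)\,\psi_l(z)\big)^4X(tz)\,X(z)
$$
is holomorphic and bounded in the closed upper half-plane. By Step 1
it is bounded on $\R$ by an absolute constant. The
Phragm\'en--Lindel\"of principle yields (\ref{B1}).

\stp3 The recurrence
$\varphi_l+\varphi_{l+2}=(2l+3)z^{-1}\varphi_{l+1}$ gives the lower
bound in (\ref{B2}), and the upper bound for $|z|\geqslant l+1$. Let
$|z|\leqslant l+1$. It suffices to show that
$|\varphi_{n+1}|\leqslant\frac{|z|}{n+1}|\varphi_n|$ for all
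$n\geqslant l$. This holds for large $n$, because
$\varphi_{n+1}/\varphi_n\sim z/(2n+3)$. If it holds for $n+1$, then
$$
|\varphi_n|\geqslant\Big(\frac{2n+3}{|z|}-1\Big)|\varphi_{n+1}|
\geqslant\frac{n+1}{|z|}\,|\varphi_{n+1}| .
$$
Downward induction completes the proof.
\end{proof}

\bul The next lemma concerns the wave sent inwards by a sphere of
radius $s$. On a smaller sphere, this wave is expressed through the
values of the control {\it on the smaller sphere}.

\begin{Lemma}\label{Lswap}
Let $\zeta=k\omega$, where $\im k\geqslant0$, $\omega\in Q$,
$|\omega|\leqslant2$ and $|k|\geqslant\max\{1,j\}$. Let
$\delta\leqslant s\leqslant a$. There are polynomials $P_0,P_1$ on
$\R^3$ of degree at most $2j$, depending on $k,\omega,s,j,m$, with
coefficients bounded by $C^{j+1}$, such that for $0<r<s$
\begin{multline}\label{swap}
\int_{S^2}G_k(r\theta-s\theta')\,Y_j^m(\theta')\,
e_\zeta(s\theta')\,d\theta'\\
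=\sum_{n=0,1}\int_{S^2}K_n(|\theta-\theta'|)\,
(P_ne_\zeta)(r\theta')\,d\theta'
+\frac{(P_1e_\zeta)(r\theta)}{2iks}.
\end{multline}
Here
$$
K_0(t):=\frac{e^{ikst}}{4\pi st},\qquad
K_1(t):=\frac{e^{ikst}}{8\pi}\Big(1-\frac1{ikst}\Big),
$$
so that $|K_n(t)|\leqslant C/t$ for $0<t\leqslant2$.
\end{Lemma}
\begin{proof}
\stp1 Call $w(y)$ {\it free} if $(\Delta+k^2)w=0$ in $\R^3$. Put
$h:=(ik)^{-1}$ and
\begin{gather*}
D_\alpha:=h\partial_\alpha,\qquad Z:=h\,y\cdot\nabla,\qquad
M_{\alpha\gamma}:=y_\alpha D_\gamma-y_\gamma D_\alpha,\\
T_\alpha:=\sum_\gamma M_{\alpha\gamma}D_\gamma,\qquad
L:=\sum_{\alpha<\gamma}M_{\alpha\gamma}^2 .
\end{gather*}
The operators $D_\alpha$, $T_\alpha$ and $L$ preserve free
functions. A free $w$ satisfies $\sum_\gamma D_\gamma^2w=w$, whence
$$
y_\alpha w=T_\alpha w+ZD_\alpha w,\qquad
Z^2w=(|y|^2-L)w-hZw .
$$
Also $y_\alpha Z=(Z-h)y_\alpha$. So for free $w^0,w^1$ we have
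$y_\alpha(w^0+Zw^1)=\tilde w^0+Z\tilde w^1$ on the sphere $|y|=s$,
with the free functions
\begin{align*}
\tilde w^0&:=T_\alpha w^0+(s^2-L)D_\alpha w^1-hT_\alpha w^1,\\
\tilde w^1&:=D_\alpha w^0+T_\alpha w^1-2hD_\alpha w^1 .
\end{align*}
Start from $w^0=e_\zeta$, $w^1=0$ and apply this rule $j$ times. All
functions obtained have the form $Pe_\zeta$ with a polynomial $P$,
whose degree grows by at most 2 at each step. The operator
$D_\alpha$ acts on $P$ as $\omega_\alpha+h\partial_\alpha$. If
$\deg P\leqslant2j\leqslant2|k|$, it multiplies the sum of the moduli
of the coefficients by at most 4. So each step multiplies this sum
by at most a constant.

Finally, $Y_j^m$ is a homogeneous polynomial of degree $j$, bounded
by $\sqrt{2j+1}$ in the unit ball, so its coefficients are at most
$C^{j+1}$. We get
$$
Y_j^m(y/s)\,e_\zeta(y)=w^0(y)+Zw^1(y),\qquad|y|=s,
$$
with free $w^n=P_ne_\zeta$ and $P_n$ as in the statement.

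\stp2 For free $w$ and $r,s'<s$,
\begin{equation}\label{exch}
\int_{S^2}G_k(r\theta-s\theta')\,w(s'\theta')\,d\theta'
=\int_{S^2}G_k(s'\theta-s\theta')\,w(r\theta')\,d\theta' .
\end{equation}
Indeed, the component of $w$ of degree $l$ is $j_l(k|y|)Y(y/|y|)$
with a spherical harmonic $Y$. On it both sides equal
$ik\,j_l(kr)j_l(ks')h_l^{(1)}(ks)Y(\theta)$.

Take $w=w^0$ and let $s'\uparrow s$. This gives the term with $K_0$.
Take $w=w^1$, apply $hs'\partial_{s'}$, and let $s'\uparrow s$. The
right-hand side of (\ref{exch}) is a single layer potential. By the
jump relation \cite{CK}, the limit of its derivative in $s'$ is
$w^1(r\theta)/(2s^2)$ plus the integral with the differentiated
kernel. At $s'=s$ we have
$\partial_{s'}|s'\theta-s\theta'|=\frac12|\theta-\theta'|$. This
gives the other two terms of (\ref{swap}).
\end{proof}

\subsubsection*{Perturbed system}

\bul From here through Proposition~\ref{P}, $q_0$ is an angularly
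entire potential which vanishes in $B_{2\delta}$, and $q_{jm}$ are
its coefficients. For large $\tau$ and $\zeta\in\Omega_\tau$,
$$
u_{q_0}=\sum_{n\geqslant0}v_n,\qquad
v_n(\cdot,\zeta):=(-G_kq_0)^ne_\zeta .
$$
The obvious bound for $v_n$ on the sphere of radius $r$ contains
$e^{\tau a}$. We now replace it by $e^{\tau r}$. Put
$\sigma:=1+|k|^{1/6}\tau^{-1/2}$.

\begin{Lemma}\label{Lmaj}
For every $\zeta\in\Omega_\tau$ there are functions
$v_n^*\geqslant0$ such that $|v_n(gx,g\zeta)|\leqslant v_n^*(x)$ for
all $g\in SO(3)$, and
\begin{align}
\label{maj1}
\|v_n^*(r\,\cdot)\|_S&\leqslant
C\,(C_1/|k|)^n\,\sigma\,\tau^{-1/2}e^{\tau r},\qquad
\delta\leqslant r\leqslant a,\\
\label{maj2}
\|v_n^*\|_{L_2(B_\delta)}&\leqslant
C\,(C_1/|k|)^n\,\sigma\,\tau^{-1/2}e^{2\tau\delta}.
\end{align}
\end{Lemma}
\begin{proof}
\stp1 Abbreviate $\mu(s):=\mu_l(|k|s)$ and $E(s):=E_l(ks)$, and put
$$
\Phi_l(r):=E(r)+\mu(r)\int_\delta^r\mu(s)E(s)\,ds,\qquad
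\delta\leqslant r\leqslant a .
$$
We claim that
\begin{equation}\label{env}
\int_\delta^a|\Gamma_l(r,s)|\,\Phi_l(s)\,ds\leqslant
C|k|^{-1}\Phi_l(r).
\end{equation}
For $s<r$, (\ref{B1}) gives
$|k\Gamma_l(r,s)|\leqslant C\mu(r)\mu(s)$, and (\ref{mu}) gives
$\int_\delta^r\mu\Phi_l\leqslant C\int_\delta^r\mu E$. For $s>r$ we
have $|k\Gamma_l(r,s)|\leqslant E(r)|\psi_l(ks)|$, and (\ref{B1})
gives
$$
|\psi_l(ks)|\,\Phi_l(s)\leqslant
C\mu(s)^2\Big(1+\int_\delta^s\mu^2\Big)\leqslant C\mu(s)^2 .
$$
Together with (\ref{mu}), these bounds prove (\ref{env}).

By (\ref{B2}) and (\ref{mu}),
$\Phi_{l+1}(r)\asymp\frac{|k|}{|k|+l+1}\Phi_l(r)$ on $[\delta,a]$.
The factor does not depend on $r$. Hence
\begin{equation}\label{temp}
\frac{\Phi_l(r)}{\Phi_l(s)}\leqslant
C^{|l-l'|}\,\frac{\Phi_{l'}(r)}{\Phi_{l'}(s)},\qquad
r,s\in[\delta,a].
\end{equation}

\stp2 Fix $r\in[\delta,a]$ and introduce the norm
$$
\tn{w}^2:=\sum_{l\geqslant0}\ \operatorname*{ess\,sup}_{\delta<s<a}
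\frac{\Phi_l(r)^2}{\Phi_l(s)^2}\,\|w_l(s)\|_S^2 .
$$
For continuous $w$ it dominates $r\|w(r\,\cdot)\|_S$. Let $V$ be
bounded and supported in $\delta\leqslant|x|\leqslant a$, and let
each $V(s\,\cdot)$ be a spherical harmonic of degree $j$. Then
$$
\|(Vw)_l(s)\|_S\leqslant
\|V\|_\infty\sum_{|l'-l|\leqslant j}\|w_{l'}(s)\|_S .
$$
By (\ref{temp}), (\ref{partial}) and (\ref{env}),
\begin{equation}\label{step}
\tn{G_kVw}\leqslant C_2^{j+1}\,\|V\|_\infty\,|k|^{-1}\,\tn{w}.
\end{equation}

\stp3 The plane wave expansion holds for $\omega\in Q$ by
analyticity. It reads $(e_\zeta)_l(s)=\varphi_l(ks)\Theta_l$, where
$\Theta_l(\theta)=k^{-1}i^l(2l+1)\mathsf P_l(\omega\cdot\theta)$ and
$\mathsf P_l$ is the Legendre polynomial. We have
$$
\|\Theta_l\|_S^2=4\pi(2l+1)\,|k|^{-2}\,\mathsf P_l(|\omega|^2).
$$
Here $|\omega|^2\geqslant1$. For $t\geqslant1$ the sequence
$\mathsf P_l(t)$ is nondecreasing, because
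$(l+1)(\mathsf P_{l+1}-\mathsf P_l)
=(2l+1)(t-1)\mathsf P_l+l(\mathsf P_l-\mathsf P_{l-1})$. So
$\|\Theta_l\|_S\leqslant\|\Theta_{l+1}\|_S$, and
$$
\sum_lE_l(ks)^2\|\Theta_l\|_S^2\leqslant
4s^2\|e_\zeta(s\,\cdot)\|_S^2\leqslant C\tau^{-1}e^{2\tau s}.
$$
By (\ref{mu}),
$\Phi_l(r)^2\leqslant2E(r)^2+C|k|^{1/3}\int_\delta^rE^2$. Therefore
\begin{equation}\label{inc}
\tn{e_\zeta}^2\leqslant\sum_l\Phi_l(r)^2\|\Theta_l\|_S^2
\leqslant C\sigma^2\tau^{-1}e^{2\tau r}.
\end{equation}

\stp4 For $\alpha=(j,m,m')$ put
$V_\alpha(s\theta):=q_{jm}(s)Y_j^{m'}(\theta)$. Rotations act
unitarily on the harmonics of each degree. So
$q_0\circ g=\sum_\alpha t_\alpha(g)V_\alpha$ with
$|t_\alpha(g)|\leqslant1$. By (\ref{entire}),
$C_1:=1+\sum_\alpha C_2^{j+1}\|V_\alpha\|_\infty$ is finite. Since
$v_n(gx,g\zeta)=\big((-G_k\,q_0\circ g)^ne_\zeta\big)(x)$, the
functions
$$
v_0^*:=|e_\zeta|,\qquad
v_n^*:=\sum_{\alpha_1,\dots,\alpha_n}
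|G_kV_{\alpha_1}\cdots G_kV_{\alpha_n}e_\zeta|
$$
are majorants. Estimate (\ref{maj1}) follows by applying
(\ref{step}) and (\ref{inc}) to each summand.

\stp5 Each $w=G_kV_{\alpha_1}\cdots G_kV_{\alpha_n}e_\zeta$ solves
$(\Delta+k^2)w=0$ in $B_{2\delta}$. Take
$\chi\in C_0^\infty(B_{2\delta})$ equal to 1 near
$\overline{B_\delta}$. Then $\chi w=-G_k[\Delta,\chi]w$.
Caccioppoli's inequality gives
$\|[\Delta,\chi]w\|\leqslant
C|k|\,\|w\|_{L_2(B_{2\delta}\setminus B_\delta)}$. By (\ref{res}),
$$
\|w\|_{L_2(B_\delta)}\leqslant
C\|w\|_{L_2(B_{2\delta}\setminus B_\delta)} .
$$
Summing the bounds of Step 4 over the indices, we get (\ref{maj2}).
\end{proof}

\section{Inverse problem}

\subsubsection*{Bilinear forms}

\bul Let $p$ be any potential and $\rho:=\rad p$. For a parameter
$b\geqslant2\delta$ put
$$
N:=\|pW_\tau\|,\qquad
\mathscr E:=\big(\tau^{-1/2}+(\rho-b)_+^{1/2}\big)N+e^{2\tau b}.
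$$
The constants below do not depend on $b$. Splitting the integrals at
$|x|=b$ and applying the Cauchy--Schwarz inequality in the layer
$b<|x|<\rho$, we obtain
\begin{gather}
\label{thin1}
\tau^{-1/2}\int_\delta^a\|p(r\,\cdot)\|_S\,e^{2\tau r}\,dr
\leqslant C\mathscr E,\\
\notag
\|pe^{\tau\nu\cdot x}\|^2\leqslant
Ce^{2\tau b}+C(\rho-b)_+^{1/2}\,\|pe^{2\tau\nu\cdot x}\| .
\end{gather}
The second inequality implies
\begin{equation}\label{thin2}
\int_{S^2}\|pe^{\tau\nu\cdot x}\|^4\,d\nu\leqslant C\mathscr E^2 .
\end{equation}

\begin{Lemma}\label{LI}
The functions $I_{nn'}(\zeta):=\int|p\,v_nv_{n'}|\,dx$ satisfy
$$
[I_{nn'}](\zeta)\leqslant
C\,(C_1/|k|)^{n+n'}\sigma^2\,\tau^{-1/2}\,\mathscr E,\qquad
\zeta\in\Omega_\tau .
$$
\end{Lemma}
\begin{proof}
By Lemma~\ref{Lmaj},
$I_{nn'}(g\zeta)\leqslant\int|p(gx)|\,v_n^*v_{n'}^*\,dx$. The norm of
$g\mapsto p(gx)$ in $L_2(SO(3))$ is
$(4\pi)^{-1/2}\|p(|x|\,\cdot)\|_S$. Minkowski's inequality,
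(\ref{maj1}) and (\ref{maj2}) give
$$
[I_{nn'}]\leqslant C\,(C_1/|k|)^{n+n'}\sigma^2\tau^{-1}
\Big(\int_\delta^a\|p(r\,\cdot)\|_S\,e^{2\tau r}dr
+e^{4\tau\delta}\Big).
$$
It remains to use (\ref{thin1}).
\end{proof}

\bul For $n+n'=1$ this bound is not square integrable in $\xi$. That
term needs the oscillation in $\xi$, which Lemma~\ref{Lswap}
preserves.

\begin{Lemma}\label{Lborn}
The function $T(\zeta):=\langle pe_\zeta,G_kq_0e_\zeta\rangle$
satisfies $\|T\|_\tau\leqslant C\mathscr E$.
\end{Lemma}
\begin{proof}
\stp1 For $|\xi|\leqslant2\tau$ we have $\sigma\leqslant C$, and
Lemma~\ref{LI} gives
$[T]\leqslant C|k|^{-1}\tau^{-1/2}\mathscr E$. By (\ref{kint}), this
region contributes at most $C\mathscr E$ to the norm.

In the rest of the proof $|\xi|\geqslant2\tau$, and norms are taken
over this part of $\Omega_\tau$. Here
$|k|^2\geqslant|\xi|^2-\tau^2\geqslant\frac35|\zeta|^2$. So
$|\omega|\leqslant2$ and $|k|\geqslant|\xi|/2\geqslant\tau$. Split
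$$
T=\iint p(x)\,G_k(x-y)\,q_0(y)\,e^{i\zeta\cdot(x+y)}\,dx\,dy=T'+T'',
$$
where $T'$ is the integral over $|y|\leqslant|x|$.

\stp2 In $T'$ put $y=x+z$. Then
$$
|T'(\zeta)|\leqslant\int_{|z|\leqslant2a}\Big|
\int_{|x+z|\leqslant|x|}p(x)\,q_0(x+z)\,
e^{2i\zeta\cdot(x+z/2)}\,dx\Big|\,\frac{dz}{4\pi|z|}.
$$
In the inner integral, $|x+z/2|^2\leqslant|x|^2-|z|^2/4$ by the
parallelogram law. Hence $|x+z/2|\leqslant|x|-|z|^2/(8a)$.
Minkowski's inequality, (\ref{pl1}) and (\ref{Wmon}) give
$$
\|T'\|_\tau\leqslant CN\int e^{-\tau|z|^2/(8a)}\,\frac{dz}{|z|}
\leqslant C\tau^{-1}N .
$$

\stp3 We have
$T''=\sum_{j,m}\int_{2\delta}^aq_{jm}(s)\,T_{jm}(s,\zeta)\,s^2ds$.
Here $T_{jm}$ is the integral, over $x=r\theta\in B_s$, of
$pe_\zeta$ times the left-hand side of (\ref{swap}). Trivially,
$|T_{jm}|\leqslant Ce^{2\tau a}\leqslant Ce^{2a|k|}$. So by
(\ref{entire}) the terms with $j>|k|$ add up to at most $Ce^{-|k|}$.
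Their norm is at most $C\leqslant C\mathscr E$.

\stp4 For $j\leqslant|k|$, insert the right-hand side of
(\ref{swap}) and expand $P_0,P_1$ in monomials $y^\beta$. Put
$t:=|\theta-\theta'|$. Then $d\theta'=t\,dt\,d\phi$, where $\phi$ is
the angle of $\theta'$ around $\theta$. Write
$$
\theta+\theta'=2c\,\vartheta,\qquad
c:=(1-t^2/4)^{1/2},\quad\vartheta\in S^2 .
$$
The pairs $(\theta,\theta')$ with a given $t\in(0,2)$ form one orbit
of $SO(3)$. Let $\phi'$ be the angle of the pair around $\vartheta$.
Then $d\theta\,d\phi=d\vartheta\,d\phi'$, since both measures are
invariant and have mass $8\pi^2$. Define
$$
f_\beta(x):=x^\beta p(x),\qquad
f_{\beta,t}(r\vartheta):=\int_0^{2\pi}p(r\theta)\,
(r\theta')^\beta\,d\phi'
$$
in $B_s$, and extend both by zero. Using $t|K_n(t)|\leqslant C$ and
$|k|\geqslant\tau$, we get
\begin{equation}\label{Tjm}
|T_{jm}(s,\zeta)|\leqslant C^{j+1}\sum_{|\beta|\leqslant2j}
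\Big(\tau^{-1}|\hat f_\beta(\zeta)|
+\int_0^2|\hat f_{\beta,t}(c\zeta)|\,dt\Big).
\end{equation}
The functions $f_\beta$ and $f_{\beta,t}$ do not depend on $\zeta$.

By (\ref{pl1}), $\|\hat f_\beta\|_\tau\leqslant a^{|\beta|}N$. By the
Cauchy--Schwarz inequality and the equality of the two measures,
$\|f_{\beta,t}(r\,\cdot)\|_S\leqslant
2\pi a^{|\beta|}\|p(r\,\cdot)\|_S$. We have $1-c\geqslant t^2/8$.
Apply (\ref{pl2}), using (\ref{Wmon}) for $r\geqslant\delta$ and
$W_\tau(cr)\leqslant Ce^{2\tau\delta}$ for $r<\delta$:
$$
\|\hat f_{\beta,t}(c\,\cdot)\|_\tau\leqslant
Ca^{|\beta|}\,(4-t^2)^{-3/4}
\big(e^{-\tau\delta t^2/8}N+e^{2\tau\delta}\big).
$$
The integral of this over $0<t<2$ is at most
$Ca^{|\beta|}(\tau^{-1/2}N+e^{2\tau\delta})$. Thus the norm of the
right-hand side of (\ref{Tjm}) is at most $C_3^{j+1}\mathscr E$,
uniformly in $s$. By (\ref{entire}),
$\sum_{j,m}C_3^{j+1}\|q_{jm}\|_\infty<\infty$. Hence
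$\|T''\|_\tau\leqslant C\mathscr E$.
\end{proof}

\subsubsection*{Amplitude formula}

\begin{Proposition}\label{P}
Let $q_0$ be angularly entire and vanish in $B_{2\delta}$. Let
$q=q_0+p$ be any potential. For all sufficiently large $\tau$ and
all $b\geqslant2\delta$,
$$
\|A_q-A_{q_0}-\hat p\,\|_\tau\leqslant C\mathscr E .
$$
\end{Proposition}
\begin{proof}
Take $\tau$ so large that on $\Omega_\tau$ the series $\sum v_n$
converges, $R_q$ obeys (\ref{res}), and $|k|\geqslant2C_1$. Since
$\langle pe_\zeta,e_\zeta\rangle=\hat p(\zeta)$, identity
(\ref{ident}) becomes
$$
A_q-A_{q_0}-\hat p=-2T+F_1-F_2-F_3+F_4,
$$
where
\begin{align*}
F_1&:=\sum_{n+n'\geqslant2}\langle pv_n,v_{n'}\rangle,&
F_2&:=\sum_{n+n'\geqslant1}\langle pv_n,R_q\,pv_{n'}\rangle,\\
F_3&:=\langle pe_\zeta,G_k\,pe_\zeta\rangle,&
F_4&:=\langle pe_\zeta,G_kqR_q\,pe_\zeta\rangle .
\end{align*}
The term $T$ is covered by Lemma~\ref{Lborn}.

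\stp1 The summands of $F_1$ are bounded by $I_{nn'}$. Those of $F_2$
are bounded by $C|k|^{-1}(I_{nn}I_{n'n'})^{1/2}$, because
$\|pv_n\|^2\leqslant\|p\|_\infty I_{nn}$. Lemma~\ref{LI} and the
Cauchy--Schwarz inequality on $SO(3)$ give
$$
[F_1]+[F_2]\leqslant C|k|^{-2}\sigma^2\mathscr E
\leqslant C|k|^{-5/3}\mathscr E .
$$
By (\ref{kint}), $\|F_1\|_\tau+\|F_2\|_\tau\leqslant C\mathscr E$.

\stp2 Fix $\nu$ and put $f:=pe^{\tau\nu\cdot x}$. Then
$$
F_3=\int_{|z|\leqslant2a}G_k(z)
\int f(x+z/2)\,f(x-z/2)\,e^{2i\xi\cdot x}\,dx\,dz .
$$
The majorant $1/(4\pi|z|)$ of $|G_k(z)|$ is locally square
integrable. The Cauchy--Schwarz inequality in $z$ and Plancherel's
theorem in $x$ give $\int|F_3|^2d\xi\leqslant C\|f\|^4$. Further,
$|F_4|\leqslant C|k|^{-2}\|f\|^2\leqslant C|k|^{-5/3}\|f\|^2$. So by
(\ref{kint}) the same bound holds for $F_4$. Integration over $\nu$
and (\ref{thin2}) complete the proof.
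\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $p=q_2-q_1$, $\rho=\rad p$ and $N=\|pW_\tau\|$. For every
$b<\rho$, the function $p$ is nonzero on a set of positive measure
in $|x|>b$. Hence
\begin{equation}\label{type}
(2\tau)^{-1}\log N\to\rho,\qquad
e^{2\tau b}=o(N)\quad\text{for }b<\rho .
\end{equation}
Choose $\delta$ with $\rho_0<2\delta<\rho$. Let $q_0$ equal $q_1$
for $|x|>2\delta$ and vanish elsewhere. Put $p_n:=q_n-q_0$, so that
$p=p_2-p_1$. Then $\rad p_1\leqslant2\delta$, $\rad p_2=\rho$, and
$$
\|p_1W_\tau\|\leqslant Ce^{4\tau\delta},\qquad
\|p_2W_\tau\|\leqslant N+Ce^{4\tau\delta}.
$$
Apply Proposition~\ref{P} to $q_1$ and to $q_2$, and subtract. For
$2\delta\leqslant b<\rho$ we obtain
$$
\|A_{q_2}-A_{q_1}-\hat p\,\|_\tau\leqslant
C\big(\tau^{-1/2}+(\rho-b)^{1/2}\big)N+Ce^{2\tau b}.
$$
Divide by $N$, let $\tau\to\infty$, and then let $b\uparrow\rho$.
This shows that the left-hand side is $o(N)$. By (\ref{pl1}),
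$\|\hat p\,\|_\tau/N\to1$. Together with (\ref{type}), this proves
both assertions in (\ref{main}).
\end{proof}

\subsubsection*{Uniqueness and symmetry}

\begin{proof}[Proof of Theorem \ref{T1}]
By analytic continuation, $A_{q_1}=A_{q_2}$ on $\Omega_\tau$ for
large $\tau$. If $\rad(q_2-q_1)>\rho_0$, this contradicts
(\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $g\in SO(3)$ and $x_0\in\R^3$ we have
\begin{equation}\label{cov}
A_{q\circ g}(k,\omega)=A_q(k,g\omega),\qquad
A_{q(\cdot+x_0)}(k,\omega)=e^{-2ik\omega\cdot x_0}A_q(k,\omega).
\end{equation}
This shows that both conditions are necessary. We prove that they
are sufficient.

\stp1 Let $A_q$ be independent of $\omega$. Let $q_1$ be the mean of
$q$ over rotations, and suppose that $p:=q-q_1\ne0$. The potential
$q_1$ is radial, so Theorem~\ref{T3} applies with $\rho_0=0$. The
function $A_q-A_{q_1}$ is rotation invariant on $\Omega_\tau$,
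whereas $\int\hat p(g\zeta)\,dg=0$. So these two functions are
orthogonal in $L_2(\Omega_\tau)$, and
$$
\|\hat p\,\|_\tau\leqslant\|A_q-A_{q_1}-\hat p\,\|_\tau .
$$
This contradicts (\ref{main}), and (a) is proved.

\stp2 Now let $q$ satisfy the hypothesis of (b), and write $A:=A_q$.
In view of (a), we may assume $A\not\equiv0$. Since $q$ is real,
$A(-k,\omega)=\overline{A(k,\omega)}$ for real $k$ and $\omega$. By
analytic continuation, $A(k,\omega)A(-k,\omega)$ is a meromorphic
function of $k$ alone on $\C\times Q$, and it is not identically
zero. So for $k$ outside a discrete set, $A(k,\cdot)$ has no zeros
on $Q$.

Fix such a $k$, and let $f$ be a smooth logarithm of $A(k,\cdot)$ on
$S^2$. Take $\omega\in S^2$ and an orthonormal basis
$\theta_1,\theta_2$ of $\omega^\perp$. The complex lines
$t\mapsto\omega+t(\theta_1\pm i\theta_2)$ lie in $Q$. On each of
them $A$ is a zero-free entire function of exponential type, so its
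logarithm is affine in $t$. The second derivative at $t=0$ is the
spherical Hessian of $f$ evaluated on the null vector
$\theta_1\pm i\theta_2$. Hence the trace-free part of this Hessian
vanishes. By Bochner's formula, its squared $L_2$ norm is
$$
\tfrac12\sum_l l(l+1)\big(l(l+1)-2\big)\|\Pi_lf\|_S^2 .
$$
So $f$ has only harmonics of degrees 0 and 1, that is,
$$
A(k,\omega)=A_0(k)\,e^{\eta(k)\cdot\omega},\qquad\eta(k)\in\C^3 .
$$

\stp3 Fix $\theta\in S^2$. The number $\eta(k)\cdot\theta$ is the
logarithmic derivative of $A(k,\cdot)$ along $\theta$ at a point
$\omega\perp\theta$. So it is meromorphic in $k\in\C$. The function
$$
F(k):=e^{2\eta(k)\cdot\theta}=A(k,\theta)/A(k,-\theta)
$$
is meromorphic too. A pole of $\eta\cdot\theta$ would be an
essential singularity of $F$. Hence $\eta$ and $F$ are entire.

In the closed upper half-plane, $e^{2iak}A(k,\pm\theta)$ is bounded
for large $|k|$ and has finitely many poles. Therefore $F$ is a
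quotient of bounded holomorphic functions in the upper half-plane.
On the real axis $|F|=1$, so $F(k)=1/\overline{F(\bar k)}$, and the
same is true in the lower half-plane. By M.~G.~Krein's theorem
\cite[Lecture 16]{L}, an entire function with these two properties
is of exponential type. As $F$ has no zeros, $\eta\cdot\theta$ is
affine in $k$.

For real $k$, the vector $\eta(k)$ is purely imaginary and
$\eta(-k)=\overline{\eta(k)}$. Thus $\eta$ is odd, and
$\eta(k)=2ikx_0$ with $x_0\in\R^3$. By (\ref{cov}), the amplitude of
$q(\cdot+x_0)$ does not depend on $\omega$. By (a), this potential
is radial.
\end{proof}

\subsubsection*{Comments}

\bul The second formula in (\ref{main}) is local in space. Given the
data of an unknown potential and an angularly entire model, it gives
the exact radius beyond which the model is correct. Unlike the
results of \cite{BV,RU}, it is not local in time: the continuation
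to $\Omega_\tau$ uses the whole echo. No stability estimate is
claimed.

\bul Condition (\ref{entire}) is used to sum the factors $C^j$ in
(\ref{step}) and (\ref{Tjm}), and to discard the harmonics with
$j>|k|$. The constants depend on $a$ and $\delta$, so the proof does
not cover potentials which are merely real analytic in the angles.
Nor are the constants uniform under approximation of a general
potential by angularly entire ones. This is what separates
Theorem~\ref{T1} from full uniqueness.

\noindent{\bf Key words:}\,\, inverse backscattering, global
uniqueness, spherical symmetry, phaseless data, growing controls.
\bigskip

\noindent{\bf MSC:}\,\, 35R30, 35P25, 81U40.

\end{document}
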